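# Metrics on States from Actions of Locally Compact Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a second countable locally compact group act on a unital $C^*$-algebra $A$. A proper length function, or a Dirac operator in the Lie case, defines a metric on the state space of $A$. We show that this metric is finite exactly when the action is ergodic in every covariant representation. It gives the weak-$*$ topology exactly when the product action on $A\otimes_{\max}A^{op}$ has that same property. If the identity component of the group is amenable, finiteness alone implies that the metric gives the weak-$*$ topology.

---

A Dirac operator $D$ for a unital $C^*$-algebra $A$ defines Connes' metric [C] on the state space,
$$\rho(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:\|[D,a]\|\le 1\}.$$
Rieffel [R] proved that $\rho$ gives the weak-$*$ topology when $D$ comes from an ergodic action of a compact Lie group. He proved the same for length functions on compact groups, and raised the question of non-compact groups.

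Li extended the theorem on length functions to co-amenable compact quantum groups [L1]. Gabriel and Grensing [GG] showed that Rieffel's operators give finitely summable spectral triples. For non-compact groups the closest earlier work known to us is [L2]. There Li asks what conditions on the action are needed, and proves the conclusion for the Landstad–Raeburn deformations of homogeneous spaces. These include the quantum Heisenberg manifolds, on which Weaver [W] had studied sub-Riemannian metrics.

We give a necessary and sufficient condition. Ergodicity is too weak, as an irrational flow on the 2-torus shows. We will call an action $\alpha$ of $G$ on $A$ **transitive** if, for every non-zero covariant representation $(\pi,U)$, the only $G$-invariant elements of $\pi(A)''$ are the scalars. For $A=C(X)$ with $X$ compact and metrizable, this says that $X$ is a single orbit. For compact $G$ it is the same as ergodicity, because averaging over $G$ is a normal map. In brief, our main theorem is:

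**Theorem 4.2.** *Let $\alpha$ be an action of a connected Lie group $G$ on a unital $C^*$-algebra $A$, and let $\rho$ be the metric from a corresponding Dirac operator.*

*a) $\rho$ is finite if and only if $\alpha$ is transitive.*

*b) $\rho$ gives the weak-$*$ topology if and only if the product action of $G\times G$ on $A\otimes_{\max}A^{op}$ is transitive.*

*c) If $G$ is amenable, then $\rho$ gives the weak-$*$ topology if and only if $\alpha$ is transitive.*

Rieffel's theorem is the compact case of (c), which also covers all solvable groups. The Dirac operator may be sub-Riemannian. The same statements hold for proper length functions on any second countable locally compact group, and there (c) needs only the identity component to be amenable. We make no claim that (c) holds without an amenability hypothesis.

The proof in [R] rests on the Peter–Weyl theorem and the finite multiplicity theorem of [HLS]. Neither is available here. In the first section we show that transitivity lets a single state control the norm of Lipschitz elements, and we deduce (a) for length functions. In the second section we prove an inequality which replaces finite multiplicity, and obtain (c). In the third section the same inequality leads to (b). Dirac operators are treated in section 4.

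## 1. Finite metrics and transitive actions

Throughout, $G$ is a second countable locally compact group with left Haar measure, and $\alpha$ is a strongly continuous action of $G$ on a unital $C^*$-algebra $A$ with state space $S$. We fix a continuous length function $\ell$ on $G$ which is *proper*, meaning that the sets $\{\ell\le r\}$ are compact. Every such $G$ has one [St]. Put
$$L(a)=\sup_{x\ne e}\frac{\|\alpha_x(a)-a\|}{\ell(x)},\qquad \rho(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:L(a)\le1\},$$
and $\mathcal B_1=\{a:\|a\|\le 1,\ L(a)\le 1\}$. We will use the following criterion [R, Theorem 1.9]:

> $\rho$ gives the weak-$*$ topology if and only if $\rho$ is bounded and $\mathcal B_1$ is totally bounded.

In [R] this is applied when $L$ vanishes only on the scalars. Either side implies that condition, because $S$ is weak-$*$ connected and so a metric for its topology must be finite.

A *density* is a non-negative function on $G$ with integral 1. For $f\in L^1(G)$ let $\alpha_f=\int f(x)\alpha_x\,dx$. Then $\alpha_x\alpha_f=\alpha_{\lambda_xf}$, where $\lambda$ is left translation. Let $f_r$ be the density proportional to $(r-\ell)_+$. Since $|\ell(x^{-1}y)-\ell(y)|\le\ell(x)$, there is a constant $K_r$ with $\|\lambda_xf_r-f_r\|_1\le K_r\ell(x)$. Hence
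$$L(\alpha_{f_r}(a))\le K_r\|a\|.\tag{1.1}$$

A bounded subset of $A$ is *equicontinuous* if $\|\alpha_x(a)-a\|\to0$ uniformly on it as $x\to e$. Examples are $\mathcal B_1$ and the image of the unit ball under any $\alpha_f$. On such a set $\alpha_{f_r}$ converges uniformly to the identity as $r\to0$. So by (1.1), if $\mathcal B_1$ is totally bounded then so is every equicontinuous set.

Let $M$ be the weak closure of $A$ in the universal covariant representation, with the extended action. The weak closure in any covariant representation is equivariantly isomorphic to $Mp$ for an invariant central projection $p$. Thus $\alpha$ is transitive exactly when $M^G=\mathbb C1$. In that case every non-zero covariant representation is faithful on $M$, and so $A$ has no non-trivial closed invariant ideal.

For $\mu\in A^*$ and $f\in L^1(G)$ the functional $\mu\circ\alpha_f$ is normal on $M$. Indeed, for positive $\mu$ and $f$ it is a vector functional of the regular covariant representation induced from the GNS representation of $\mu$. Approximating by $\alpha_{f_r}$, we obtain:

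**1.2 Lemma.** *An equicontinuous net in $A$ which tends to $0$ $\sigma$-weakly in $M$ tends to $0$ weakly in $A$.*

When $\alpha$ is transitive we fix a faithful normal state $\varphi$ of $M$. One can take $\mu\circ\alpha_f$, with $\mu$ a normal state and $f$ a strictly positive density, since the support of this state is invariant.

The next lemma is the main consequence of transitivity. It is in the spirit of Lotz's passage from mean ergodicity to uniform ergodicity for Markov operators [Lo].

**1.3 Lemma.** *Let $\alpha$ be transitive. If $(a_n)$ is equicontinuous and $\varphi(a_n^*a_n)\to0$, then $\|a_n\|\to0$. In particular, for each $K$ there is a $C$ such that*
$$L(a)\le K\|a\|\quad\Longrightarrow\quad\|a\|^2\le C\varphi(a^*a).$$

*Proof.* Suppose not. Normalizing a subsequence of $(a_n^*a_n)$, we get an equicontinuous sequence $y=(y_n)$ of positive elements of norm 1 which tends to $0$ strongly in $M$.

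We first claim that for every finite $F\subset A$, compact $Q\subset G$ and $\varepsilon>0$ there is a $u\in A$ with $0\le u\le 1$ and
$$\|u\|\ge1-\varepsilon,\quad \varphi(u)\le\varepsilon,\quad \|[u,b]\|\le\varepsilon\ \ (b\in F),\quad \|\alpha_x(u)-u\|\le\varepsilon\ \ (x\in Q).$$
Let $B\subset\ell^\infty(\mathbb N,A)$ be the $C^*$-algebra generated by the $G$-translates of $y$ and of the constant sequences from $F$. It is separable, $G$ acts continuously on it, and each of its elements converges $*$-strongly in $M$. The sequences with limit $0$ form an invariant ideal $I$ containing $y$.

By Kasparov's lemma [Ka, Lemma 1.4], $I$ has an approximate identity of positive contractions which asymptotically commutes with $B$ and is asymptotically invariant, uniformly on compact subsets of $G$. Take a sufficiently late member $v=(v_n)$ of it. Since $\|vy-y\|\le\varepsilon$, every $v_n$ has norm at least $1-\varepsilon$. So $u=v_n$ satisfies the claim for large $n$.

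These elements form a net $(u_i)$ indexed by the triples $(F,Q,\varepsilon)$. We next claim that
$$\limsup_i\|b+u_i\|=\|b\|+1\qquad\text{for every }b\ge0\text{ in }A.$$
In the algebra of bounded nets modulo null nets, $(u_i)$ defines an invariant element $u$ of norm 1 which commutes with $A$. For $\delta>0$ put $w=(u-1+\delta)_+\neq0$. The set $\{a\in A:aw=0\}$ is a proper closed invariant ideal, so it is zero. Therefore $(b-\|b\|+\delta)_+\,w\ne0$. Since $b$ and $u$ commute, $\|b+u\|\ge\|b\|+1-2\delta$, which proves the claim.

We can now choose $u_1,u_2,\dots$ from the net inductively so that
$$\varphi(u_k)\le2^{-k},\qquad\|\alpha_{f_1}(u_k)-u_k\|\le2^{-k},\qquad\|u_1+\dots+u_k\|\ge k-1+2^{-k}.$$
There are then states $\mu_k$ with $\sum_{j\le k}(1-\mu_k(u_j))\le1$. A weak-$*$ cluster point $\mu$ of them satisfies $\mu(u_j)\to1$. But $u_j\to0$ $\sigma$-weakly and $\mu\circ\alpha_{f_1}$ is normal, so $\mu(u_j)\to0$. This is a contradiction. $\square$

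**1.4 Lemma.** *Let $\alpha$ be transitive, and let $(a_n)$ be a bounded sequence in $A$ with no norm-convergent subsequence. Then there are differences $b_n=a_{p_n}-a_{q_n}$, with $p_n,q_n\to\infty$, such that $\inf\|b_n\|>0$ and $b_n\to0$ $\sigma$-weakly. They can be chosen so that $\|b_n-c_n\|\to0$ for some non-zero $c_n\in A$ with $\varphi(c_m^*c_n)=0$ for $m\ne n$.*

*Proof.* Pass to a norm-separated subsequence which converges weakly in the GNS space of $\varphi$, and take successive differences. These tend to $0$ $\sigma$-weakly because the cyclic vector is separating for $M$. Now apply the Gram–Schmidt process along a subsequence so sparse that the corrections tend to $0$ in norm. $\square$

The shift argument in the next proof is familiar from the theory of central sequences.

**1.5 Lemma.** *Let $\alpha$ be transitive and let $H$ be an open subgroup of $G$. Let $(a_n)$ be bounded, with $\|\alpha_x(a_n)-a_n\|\to0$ uniformly on compact subsets of $H$. Then $(a_n)$ has a norm-convergent subsequence.*

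*Proof.* Fix a free ultrafilter $\omega$. Let $\mathcal C$ be the $C^*$-algebra of all sequences satisfying the hypothesis, modulo those with $\lim_\omega\|a_n\|=0$. It carries the state $\varphi_\omega=\lim_\omega\varphi$.

Choose $r$ so that $f_r$ is supported in $H$. Then $(a_n)$ and $(\alpha_{f_r}(a_n))$ define the same element of $\mathcal C$. So (1.1) and Lemma 1.3 give a constant $C$ with $\|c\|^2\le C\varphi_\omega(c^*c)$ for all $c\in\mathcal C$. Thus $\mathcal C$ is a reflexive $C^*$-algebra, and so is finite-dimensional.

If $(a_n)$ had no convergent subsequence, take $(c_n)$ from Lemma 1.4. The shifts $(c_{n+k})_n$, for $k\ge0$, would be infinitely many non-zero elements of $\mathcal C$ which are mutually orthogonal for $\varphi_\omega$. This is impossible. $\square$

**1.6 Theorem.** *The following are equivalent: i) $\alpha$ is transitive; ii) $\rho$ is bounded; iii) $\rho$ is finite.*

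The equivalence of (ii) and (iii) is a general phenomenon; see [KN].

*Proof.* Assume (i). We claim that $\|a-\varphi(a)1\|\le CL(a)$ for some constant $C$, which gives $\rho\le2C$. Otherwise there are $a_n$ with $\|a_n\|=1$, $\varphi(a_n)=0$ and $L(a_n)\to0$. By Lemma 1.5 a subsequence converges. Its limit is invariant, hence a scalar. But the limit has norm 1 and is annihilated by $\varphi$, a contradiction. So (ii) holds, and (ii) clearly implies (iii).

Assume (iii). Let $z\in M^G$ with $\|z\|\le1$, and let $\mu,\nu$ be normal states. By Kaplansky's theorem there are contractions $a_i\in A$ tending $\sigma$-weakly to $z$. Put $f=f_1$ and $b_i=\alpha_f(a_i)$. Then $b_i\to z$ $\sigma$-weakly and $L(b_i)\le K_1$. For each $x$, Lemma 1.2 shows that $\alpha_x(b_i)-b_i=\alpha_{\lambda_xf-f}(a_i)$ tends to $0$ weakly in $A$.

Fix $\varepsilon>0$. Apply Mazur's theorem at a sufficiently dense finite subset of $Q=\{\ell\le1+1/\varepsilon\}$, and use the bound on $L(b_i)$. This gives a convex combination $b$ of the $b_i$ with
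$$|(\mu-\nu)(b-z)|\le\varepsilon,\qquad\|\alpha_y(b)-b\|\le\varepsilon\quad(y\in Q).$$
Let $a=\alpha_f(b)$. Then $\|a-b\|\le\varepsilon$, and
$$\alpha_x(a)-a=\int(\lambda_xf-f)(y)\,(\alpha_y(b)-b)\,dy.$$
This has norm at most $K_1\varepsilon\ell(x)$ when $\ell(x)\le1/\varepsilon$. For other $x$ its norm is at most $2\le2\varepsilon\ell(x)$. Hence
$$|\mu(z)-\nu(z)|\le3\varepsilon+(K_1+2)\,\varepsilon\,\rho(\mu,\nu).$$
So all normal states agree on $z$, and $z$ is a scalar. $\square$

## 2. Metrics from actions of amenable groups

It remains to decide when $\mathcal B_1$ is totally bounded. The following inequality says that many orthogonal elements with a common modulus of continuity keep $\alpha_h$ far from the operators of small rank. As in [HLS], the idea is to look at the products $a_ma_n^*$. The positivity we use is akin to that in Pisier's comparison of $\pi\otimes\bar\pi$ with the regular representation [Pi].

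**2.1 Lemma.** *Let $\psi$ be any state of $A$, and let $\eta>0$. Let $a_1,\dots,a_N$ be contractions with $\psi(a_m^*a_m)\ge\eta$, and $\psi(a_m^*a_n)=0$ for $m\ne n$. Let $V\subset G$ be a Borel set on which $\|\alpha_x(a_m)-a_m\|\le\eta/2$ for all $m$. Then for every density $h$, and every operator $F$ on $A$ of rank at most $d$,*
$$\frac{\eta^2}{4}\int_Vh\ \le\ \|\alpha_h-F\|+\frac{d\,\|F\|}{\sqrt N}.$$

*Proof.* Put $k(x)=\sum_ma_m^*\alpha_x(a_m)$. Since each $\alpha_x$ is multiplicative,
$$\sum_{m,n}\psi\big(a_m^*\,\alpha_h(a_ma_n^*)\,a_n\big)=\int h(x)\,\psi\big(k(x)k(x)^*\big)\,dx.$$
The integrand is non-negative. For $x\in V$ we have $\psi(k(x)k(x)^*)\ge|\psi(k(x))|^2\ge N^2\eta^2/4$. So the sum is at least $\frac14N^2\eta^2\int_Vh$.

Replacing $\alpha_h$ by $F$ changes the sum by at most $N^2\|\alpha_h-F\|$. By Auerbach's lemma, $F=\sum_{j\le d}\mu_j(\cdot)b_j$ with $\|b_j\|\le1$ and $\|\mu_j\|\le\|F\|$. Bessel's inequality gives $\sum_{m,n}|\psi(a_m^*b_ja_n)|^2\le N$, so that $\sum_{m,n}|\psi(a_m^*b_ja_n)|\le N^{3/2}$. The sum formed with $F$ therefore has modulus at most $d\|F\|N^{3/2}$. Now divide by $N^2$. $\square$

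We recall two standard properties of an amenable group $H$ (see [Pa]). There are densities $h_j$ on $H$ with $\|\lambda_xh_j-h_j\|_1\to0$ uniformly on compact sets (Reiter). Convolution by any density has norm 1 on $L^2(H)$ (Kesten, Day).

**2.2 Theorem.** *Suppose that the identity component of $G$ is amenable. Then the following are equivalent: i) $\alpha$ is transitive; ii) $\rho$ is finite; iii) $\rho$ gives the weak-$*$ topology on $S$.*

*Proof.* By Theorem 1.6 and Rieffel's criterion, we need only show that (i) implies that $\mathcal B_1$ is totally bounded. Let $G_0$ be the identity component. The inverse image $H$ of a compact open subgroup of $G/G_0$ is an open amenable subgroup of $G$. By Lemma 1.5 the fixed-point algebra $A^H$ is finite-dimensional. Let $P$ be a bounded projection onto it.

Take Reiter densities $h_j$ on $H$. For any contractions $a_j$, Lemma 1.5 applies to every subsequence of $(\alpha_{h_j}(a_j))$, and the resulting limits lie in $A^H$. It follows that $\|(1-P)\alpha_{h_j}\|\to0$.

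Choose $h=h_j$ for which this norm is at most $1/2$. Let $g=h^**h$, where $h^*$ is the adjoint of $h$ in $L^1(H)$. Then $g$ is a density, and $\alpha_g$ lies within $1/2$ of an operator of finite rank. Hence $\alpha_{g^{*k}}=(\alpha_g)^k$ lies within $2^{-k}$ of an operator of finite rank.

Suppose that $\mathcal B_1$ is not totally bounded. Lemma 1.4 gives, after rescaling, an equicontinuous sequence of contractions $c_n$, orthogonal for $\varphi$, with $\inf\|c_n\|>0$. By Lemma 1.3, $\varphi(c_n^*c_n)\ge\eta$ for some $\eta>0$. Apply Lemma 2.1 and let $N\to\infty$. We obtain a neighborhood $V$ of $e$ such that
$$\int_Vg^{*k}\le4\eta^{-2}\,2^{-k}\qquad\text{for all }k.$$

Let $v\in C_c(H)$ satisfy $(\operatorname{supp}v)(\operatorname{supp}v)^{-1}\subset V$. The function $x\mapsto\langle\lambda_xv,v\rangle$ vanishes off $V$, so $\langle\lambda(g)^kv,v\rangle=O(2^{-k})$. Thus $v$ lies in the spectral subspace of the positive operator $\lambda(g)$ for the interval $[0,1/2]$. Such functions $v$ span a dense subspace of $L^2(H)$. So $\|\lambda(g)\|\le1/2$, contradicting amenability. $\square$

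The theorem applies in particular to every totally disconnected group, amenable or not. For compact $G$ it recovers Theorem 2.3 of [R] without using [HLS].

## 3. Metrics from actions of arbitrary groups

We now drop amenability. The first step is an inequality of Harnack type.

**3.1 Proposition.** *Let $\alpha$ be transitive, and let $h\in C_c(G)$ be non-negative. There are a faithful normal state $\psi$ of $M$ and a constant $C$ such that*
$$\|\alpha_h(a)\|\le C\psi(a)\qquad\text{for all }a\ge0\text{ in }A.$$

*Proof.* For large $R$ the function $h$ is dominated by a multiple of $f=f_R$, so we may assume that $h=f$. The continuous function $f*f$ is strictly positive on the support of $f$. Hence $f\le C_0\,f*f$ for some $C_0$.

Given $a\ge0$, put $b=\alpha_f(a)$ and $c=\alpha_f(b)$. Then $0\le b\le C_0c$, and (1.1) gives
$$L(c)\le K_R\|b\|\le K_RC_0\|c\|.$$
By Lemma 1.3, $\|c\|^2\le C_1\varphi(c^2)\le C_1\|c\|\varphi(c)$, with $C_1$ independent of $a$. So $\|b\|\le C_0C_1\varphi(c)$, and we can take $\psi=\varphi\circ\alpha_{f*f}$. $\square$

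Next we use Lemma 2.1 to turn total boundedness into a polynomial rate of approximation.

**3.2 Proposition.** *Suppose that $\rho$ gives the weak-$*$ topology. Then there is a density $g\in C_c(G)$ with $g(e)>0$ such that*
$$\alpha_g=\sum_j\mu_j(\cdot)\,b_j,\qquad \mu_j\in M_*,\quad b_j\in A,\quad\sum_j\|\mu_j\|\,\|b_j\|<\infty.$$

*Proof.* We know that $\alpha$ is transitive and that $\mathcal B_1$ is totally bounded. By the Gleason–Yamabe theorem [MZ], $G$ has an open subgroup $H$ with a compact normal subgroup $K$ such that $H/K$ is a connected Lie group. Let $n$ be its dimension, and give it a left-invariant Riemannian metric. For $0<t\le1$ let $V_t\subset H$ be the inverse image of the ball of radius $t$ about the identity.

Let $h$ be a density lifted from a smooth compactly supported function on $H/K$, with $h(e)>0$. There is a non-negative $h_1\in C_c(G)$ such that $h\le h_1$, and $|\lambda_xh-h|\le th_1$ for $x\in V_t$. Also, for each $k$ there is a $c_k>0$ with $\int_{V_t}h^{*k}\ge c_kt^n$.

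Let $\psi$ be the state given by Proposition 3.1 for $h_1$. Let $\iota:A\to\mathcal H$ be the canonical map into its GNS space. If $|u|\le h_1$, the Schwarz inequality gives
$$\|\alpha_u(a)\|^2\le\|u\|_1\,\|\alpha_{|u|}(a^*a)\|\le C\psi(a^*a).$$
So $\alpha_h=E\iota$ for a bounded operator $E:\mathcal H\to A$, and
$$\|\alpha_x(E\xi)-E\xi\|\le C't\,\|\xi\|\qquad(x\in V_t).$$
In particular $E$ maps the unit ball to an equicontinuous set, and so $E$ is compact. Let $s_1\ge s_2\ge\cdots$ be the singular values of the compact operator $T=\iota E$. We will show that they decay polynomially. We may assume that none is zero.

Choose orthonormal vectors $\xi_m$ such that the $T\xi_m$ are orthogonal and have norms $s_m$. The elements $a_m=E\xi_m/\|E\|$, for $m\le N$, satisfy the hypotheses of Lemma 2.1 with $\eta=s_N^2/\|E\|^2$ and $V=V_{c\eta}$. Here $c>0$ does not depend on $N$.

Choose $T_d$ of rank at most $d$ with $\|T-T_d\|\le s_d$. Then $T^k-(T-T_d)^k$ has rank at most $kd$. Hence $\alpha_h^{k+1}=ET^k\iota$ lies within $\|E\|s_d^k$ of an operator of rank at most $kd$. Apply Lemma 2.1 to the density $h^{*(k+1)}$, with $N=d^4$. Writing $q=2n+4$, we find
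$$s_{d^4}^{\,q}\le C_k\,(s_d^k+1/d)\qquad\text{for all }d.$$

Take $k=8q$, and put $v_d=\max(s_d,\,d^{-1/(8q)})$. Then $s_{d^4}\le C''v_d^8$. Since $v_d\to0$, for all large $d$ we have $v_d<1$ and $v_{d^4}\le v_d^4$. Iterating this, and using monotonicity, we get $s_N=O(N^{-\delta})$ for some $\delta>0$.

Therefore some power $T^p$ is of trace class, and $\alpha_h^{p+1}=ET^p\iota$ is a nuclear operator on $A$. Composing on the right with $\alpha_h$ makes the functionals in its nuclear decomposition normal. So $g=h^{*(p+2)}$ has the required properties. $\square$

If $\beta$ is an action of a second such group $G'$ on a unital $C^*$-algebra $B$, we write $\alpha\otimes\beta$ for the action of $G\times G'$ on $A\otimes_{\max}B$. We write $\alpha^{op}$ for $\alpha$ viewed as an action on $A^{op}$.

**3.3 Theorem.** *For every $G$ the following are equivalent:*

*i) $\rho$ gives the weak-$*$ topology on $S$;*

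*ii) $\alpha\otimes\beta$ is transitive for every transitive action $\beta$;*

*iii) $\alpha\otimes\alpha^{op}$ is transitive.*

*Proof.* Assume (i), and take $g$, $\mu_j$, $b_j$ from Proposition 3.2. Let $N$ be the weak closure of $B$ in its universal covariant representation. Let $\sigma$ be the natural representation of $A\otimes_{\max}B$, with weak closure $M\bar\otimes N$. Slice maps show that $G\times G'$ acts ergodically on $M\bar\otimes N$.

Let $\pi$ be a non-zero covariant representation of $A\otimes_{\max}B$, and let $\omega$ be a $\pi$-normal state. For a density $k$ on $G'$ we have
$$\omega\circ(\alpha_g\otimes\beta_k)=\sum_j\mu_j\otimes\nu_j,\qquad\nu_j=\omega\big(b_j\otimes\beta_k(\cdot)\big)\in N_*.$$
The series converges absolutely, so this state is $\sigma$-normal. For small $r$ the density $f_r$ is dominated by a multiple of $g$. Hence $\omega\circ(\alpha_{f_r}\otimes\beta_k)$ is dominated by a $\sigma$-normal positive functional, and is itself $\sigma$-normal.

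Because $\pi$ is covariant, these states converge in norm to $\omega$ as $r\to0$ and $k$ runs through an approximate identity. So $\omega$ is $\sigma$-normal. Thus $\pi$ extends to a normal equivariant homomorphism of $M\bar\otimes N$ onto $\pi(A\otimes_{\max}B)''$. By ergodicity its kernel is zero. This proves (ii).

Assume (ii). Taking $B=\mathbb C$ shows that $\alpha$ is transitive. Then so is $\alpha^{op}$, since it defines the same metric. So (iii) holds.

Assume (iii). The algebra $M\bar\otimes M^{op}$ is the weak closure of $A\otimes_{\max}A^{op}$ in a covariant representation. So the action on it is ergodic, and it is also the weak closure in the universal covariant representation. In particular $M^G=\mathbb C1$, and $\rho$ is bounded by Theorem 1.6.

Suppose that $\mathcal B_1$ is not totally bounded. Then neither is its self-adjoint part. By Lemma 1.4 there is an equicontinuous sequence of self-adjoint elements $b_n$ which tends $\sigma$-weakly to $0$ and has $\inf\|b_n\|>0$. The sequence $b_n\otimes b_n^{op}$ is equicontinuous for $G\times G$, and tends $\sigma$-weakly to $0$ in $M\bar\otimes M^{op}$. By Lemma 1.2 it tends weakly to $0$ in $A\otimes_{\max}A^{op}$.

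Fix $r>0$, and take $\psi$ and $C$ from Proposition 3.1 for $h=f_r$. Let $\Omega$, $J$ and $\Delta$ be the cyclic vector, modular conjugation and modular operator of $\psi$. The formula
$$(a\,|\,b)=\langle aJbJ\Omega,\Omega\rangle=\langle\Delta^{1/4}a\Omega,\Delta^{1/4}b\Omega\rangle$$
defines an inner product on $M$. Moreover, $a\otimes b^{op}\mapsto(a\,|\,b^*)$ is a state of $A\otimes_{\max}A^{op}$. Hence $(b_n\,|\,b_n)\to0$.

For each $\mu\in S$ we have $0\le\mu\circ\alpha_{f_r}\le C\psi$. Since $M'=JMJ$, there is a $c\in M$ with $0\le c\le C$ and $\mu\circ\alpha_{f_r}=(\,\cdot\,|\,c)$. The Cauchy–Schwarz inequality gives
$$\|\alpha_{f_r}(b_n)\|=\sup_{\mu\in S}|\mu(\alpha_{f_r}(b_n))|\le C\,(b_n\,|\,b_n)^{1/2}\longrightarrow0.$$
This holds for every $r$, so equicontinuity forces $\|b_n\|\to0$. The contradiction proves (i). $\square$

Together with Theorem 1.6, this says that $\rho$ gives the weak-$*$ topology exactly when the metric on the states of $A\otimes_{\max}A^{op}$ is finite. Note also that the conditions we have found do not involve $\ell$. We use this in the next section.

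## 4. Metrics from Dirac operators

Let $G$ now be a connected Lie group with Lie algebra $\mathfrak g$. Let $E_1,\dots,E_m$ be linearly independent elements which generate $\mathfrak g$ as a Lie algebra. Let $e_1,\dots,e_m$ be anticommuting skew-adjoint unitaries on a finite-dimensional Hilbert space. Given any covariant representation $(\pi,U)$ with $\pi$ faithful, define
$$D=\sum_jdU(E_j)\otimes e_j$$
on the smooth vectors. The operator of [R] is the case in which $G$ is compact, the $E_j$ form a basis, and $\pi$ is the GNS representation of the invariant state.

For $a$ in the algebra $A^\infty$ of smooth elements, let $d_Xa$ be the derivative of $a$ along $X\in\mathfrak g$. Then $[D,a]=\sum_j\pi(d_{E_j}a)\otimes e_j$. The anticommutator of this operator with $1\otimes e_j$ is $-2\pi(d_{E_j}a)\otimes1$. Hence, as in [R, section 4],
$$\max_j\|d_{E_j}a\|\le\|[D,a]\|\le m\max_j\|d_{E_j}a\|.\tag{4.1}$$

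**4.2 Theorem.** *Let $\alpha$ be an action of the connected Lie group $G$ on a unital $C^*$-algebra $A$, and let $D$ be as above. Let $\rho_D$ be the metric on $S$ defined by the semi-norm $\|[D,a]\|$ on $A^\infty$.*

*a) $\rho_D$ is finite if and only if it is bounded, and this happens if and only if $\alpha$ is transitive.*

*b) $\rho_D$ gives the weak-$*$ topology if and only if $\alpha\otimes\alpha^{op}$ is transitive.*

*c) If $G$ is amenable, then $\rho_D$ gives the weak-$*$ topology if and only if $\alpha$ is transitive.*

*Proof.* Extend the $E_j$ to a basis of $\mathfrak g$, and declare this basis orthonormal. Let $\ell_1$ be the distance from $e$ for the resulting left-invariant Riemannian metric. Let $\ell_2$ be the Carnot–Carathéodory distance from $e$ for the distribution spanned by $E_1,\dots,E_m$. By Chow's theorem $\ell_2$ is finite and continuous. The function $\ell_1$ is proper and $\ell_2\ge\ell_1$, so $\ell_2$ is proper too. Let $L_i$ and $\rho_i$ be the semi-norm and metric defined by $\ell_i$.

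Integrating along horizontal paths and using (4.1), we get $L_2(a)\le\sqrt m\,\|[D,a]\|$ for $a\in A^\infty$. Thus $\rho_D\le\sqrt m\,\rho_2$.

Now let $L_1(a)\le1$. Let $f$ be a smooth compactly supported density, supported where $\|\mathrm{Ad}_{y^{-1}}\|\le2$. Then $\alpha_f(a)\in A^\infty$, and
$$\alpha_{\exp tX}(\alpha_f(a))-\alpha_f(a)=\int f(y)\,\alpha_y\big(\alpha_{\exp(t\,\mathrm{Ad}_{y^{-1}}X)}(a)-a\big)\,dy.$$
It follows that $\|d_X\alpha_f(a)\|\le2\|X\|$, and so $\|[D,\alpha_f(a)]\|\le2m$. Letting the support of $f$ shrink to $e$ gives $\rho_1\le2m\rho_D$. Altogether,
$$(2m)^{-1}\rho_1\le\rho_D\le\sqrt m\,\rho_2.$$

Each of these three metrics defines a topology at least as fine as the weak-$*$ topology [R, Proposition 1.4]. Theorems 1.6, 2.2 and 3.3 give the same criteria for $\rho_1$ and for $\rho_2$. The inequalities therefore carry those criteria over to $\rho_D$. $\square$

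In particular, whether $\rho_D$ gives the weak-$*$ topology does not depend on the generating family $E_1,\dots,E_m$. So for connected $G$ the examples of [L2] keep this property when only the derivatives in a bracket-generating set of directions are used.
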